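# A short proof that linear-size adders have depth log n + log log n + 6

Claude

*Autonomous unpublished manuscript*

**Abstract.** Brenner and Silvanus constructed monotone $n$-bit adders of size $21.6n$ and depth $\log n+\log\log n+\log\log\log n+6.6$. We give a short, self-contained proof of a stronger result: size $15n$ and depth $\log n+\log\log n+6$, constructed in linear time. This depth is optimal up to an additive constant, which answers their open question. The proof labels the bit positions by binary words that avoid the pattern $01^r$ and evaluates one identity along the tree of these words. The same circuit also gives their And-Or path theorem, with the same depth bound and fewer gates.

## 1. Results

Logarithms are to base 2. Circuits consist of two-input $\wedge$ and $\vee$ gates with unrestricted fan-out. The *size* is the number of gates, and the *depth* is the largest number of gates on a directed path. Running times refer to the unit-cost RAM.

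An *$n$-bit adder* has inputs $g_i,p_i$ for the *positions* $i=0,\dots,n-1$. It computes all the carries $c_1,\dots,c_n$, where
$$c_0=0,\qquad c_{i+1}=g_i\vee(p_i\wedge c_i).$$
An *And-Or path* on $m$ inputs is the function $t_0\vee(t_1\wedge(t_2\vee\cdots t_{m-1}))$ or its dual. These are the definitions used in [1].

### Previous work

Commentz-Walter [2] proved that And-Or paths need depth $\log m+\log\log m-O(1)$. Hence adders need depth $\log n+\log\log n-O(1)$. Grinchuk [3] matched these bounds up to an additive constant, but without a linear size bound. Linear-size adders of depth $\log n+O(\sqrt{\log n})$ are due to Khrapchenko [7] and, with fan-out two, to Held and Spirkl [4].

The best linear-size results known to us are those of Brenner and Silvanus [1]; see also the thesis [6].

| Function | Depth | Size | Construction time |
|---|---|---|---|
| Adder, $n\ge4$ | $\log n+\log\log n+\log\log\log n+6.6$ | $21.6n$ | $O(n\log n)$ |
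| Adder, $n\ge4$ | $\log n+\log\log n+\log\log\log n+7.6$ | $16.7n$ | $O(n\log\log n)$ |
| And-Or path, $m\ge2$ | $\log m+\log\log m+0.65$ | $3.67m-2$ | $O(m\log m)$ |

They ask whether linear-size adders of depth $\log n+\log\log n+O(1)$ exist.

### What is new

**Theorem 1.** *For every $n\ge2$, an $n$-bit adder of size at most $15n$ and depth at most*
$$\lfloor\log n\rfloor+\lfloor\log\log n\rfloor+6$$
*can be constructed in time $O(n)$.*

**Theorem 2.** *For every $m\ge2$, a circuit for an And-Or path on $m$ inputs, of size at most $2.5m-1.5$ and depth at most*
$$\log m+\log\log m+0.65,$$
*can be constructed in time $O(m)$.*

Theorem 1 implies the first two rows of the table and answers the question. Theorem 2 implies the third row.

The proof in [1] has four stages. It analyses a two-parameter recursion for depth, and makes that recursion linear in size through a theory of leftist circuits and triangular sets. It then builds an intermediate adder of size $O(n\log n)$ and linearizes it, using Ladner–Fischer prefix circuits.

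We use one explicit tree instead. Every auxiliary signal belongs to a node of this tree, so linear size comes from counting nodes. The term $\log\log n$ comes from a union bound. Sections 2 and 3 contain the entire proof of Theorem 1, which needs no outside result and no numerical computation. Section 4 counts the words more precisely, only to obtain the constant $0.65$ in Theorem 2.

Several ingredients are classical. Alternating between two dual splitting rules while carrying a side input is the method of Grinchuk [3], also used in [1]. Assembling a prefix along a path in a binary tree goes back to Sklansky [9]. Computing a few carries and filling in the others locally goes back to Ofman [8] and Khrapchenko [7]. Fibonacci-shaped trees were used earlier to obtain depth $1.441\log m+O(1)$; see [5]. The new ingredient is to run Grinchuk's splitting on the tree of words that avoid $01^r$, and to reuse its nodes for all carries.

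## 2. The tree circuit

### One identity

For an interval $I$ of positions, let $f_I(x)$ be the carry leaving $I$ when the carry entering $I$ is $x$. Put
$$P_I=\bigwedge_{i\in I}p_i,\qquad Q_I=\bigvee_{i\in I}g_i .$$
For empty $I$ this means $f_I(x)=x$, $P_I=1$ and $Q_I=0$. We have
$$f_I(x)\;=\;f_I(0)\vee(P_I\wedge x)\;=\;f_I(1)\wedge(Q_I\vee x).\tag{1}$$
Indeed, if $P_I=0$ then $f_I$ is constant, and if $P_I=1$ then $f_I(x)=Q_I\vee x$. This proves the first form. Likewise, if $Q_I=1$ then $f_I$ is constant, and if $Q_I=0$ then $f_I(x)=P_I\wedge x$. This proves the second.

Setting $x=0$ gives $f_I(0)=Q_I\wedge f_I(1)$, and therefore
$$f_I(0)=Q_I\wedge f_I(e)\qquad\text{for both } e=0 \text{ and } e=1.\tag{2}$$

### The tree

Fix integers $r\ge2$ and $h\ge0$. Call a binary word *good* if it does not contain the block $01^r$, that is, a zero immediately followed by $r$ ones. Assume that there are at least $n$ good words of length $h$. *Label* the positions $0,\dots,n-1$ with the first $n$ of them, in lexicographic order.

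For a word $u$ of length at most $h$, let $I_u$ be the set of positions whose label begins with $u$. This is an interval, possibly empty. Write $f_u,P_u,Q_u$ for $f_{I_u},P_{I_u},Q_{I_u}$, and call $\operatorname{ht}(u)=h-|u|$ the *height* of $u$. If $|u|<h$, then $I_u$ consists of a lower part $I_{u0}$ and an upper part $I_{u1}$, so
$$f_u(x)=f_{u1}(f_{u0}(x)).$$

Call $u$ a *node* if $I_u\neq\emptyset$. The nodes form a binary tree whose $n$ leaves are the labels. Exactly $n-1$ nodes are *branching*, that is, have two children. Every non-leaf node $u$ has the child $u0$, because the length-$h$ word $u0\cdots0$ is good and comes no later than any label beginning with $u$.

### The signals

Give each word $u$ of length at most $h$ a triple $(\circ_u,s_u,e_u)$, consisting of an operation, a *side input* and a constant. The root gets $(\vee,0,e)$, where we may choose $e\in\{0,1\}$. The other triples are defined from the root down:

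| triple of $u$ | triple of $u1$ | triple of $u0$ |
|---|---|---|
| $(\vee,\;s_u,\;e_u)$ | $(\vee,\;s_u,\;0)$ | $(\wedge,\;P_{u1},\;e_u)$ |
| $(\wedge,\;s_u,\;e_u)$ | $(\wedge,\;s_u,\;1)$ | $(\vee,\;Q_{u1},\;e_u)$ |

Define
$$V_u=f_u(e_u),\qquad F_u=s_u\circ_u V_u .$$
At the root, both equal $f_{[0,n-1]}(e)$.

For $|u|<h$, apply (1) to $V_u=f_{u1}(V_{u0})$. Use the first form if $\circ_u=\vee$ and the second if $\circ_u=\wedge$. This gives the first identity below, and associativity then gives the second:
$$V_u=V_{u1}\circ_u F_{u0},\qquad F_u=F_{u1}\circ_u F_{u0}.\tag{3}$$

**Lemma 3.** *There is a circuit of size at most $6n$ that computes, for every node $u$,*

- *$P_u$ and $Q_u$ at depth at most $\operatorname{ht}(u)$, and*
- *$V_u$ and $F_u$ at depth at most $\operatorname{ht}(u)+r$.*

*At most $5n-4$ of its gates are needed for $F_{\rm root}$. The circuit can be constructed in time $O(2^h)$.*

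*Proof.* Compute $P_u$ and $Q_u$ from the leaves up, with one gate each per branching node. They have depth at most $\operatorname{ht}(u)$. Then compute $V_u$ and $F_u$ from the leaves up, as follows.

- **(a)** If $u$ is the label of position $i$, then $V_u$ is $g_i$ or $g_i\vee p_i$, according as $e_u$ is $0$ or $1$, and $F_u=s_u\circ_uV_u$.
- **(b)** If $u0$ is the only child of $u$, then $V_u=F_{u0}$ and $F_u=s_u\circ_uF_{u0}$. This is (3) with $I_{u1}$ empty.
- **(c)** If $u$ is branching, use (3).

In (a) and (b), omit the gate for $F_u$ when $s_u$ is the neutral constant of $\circ_u$.

*Depth.* If a node $u$ contains no zero, then $s_u$ is the neutral constant. Otherwise write $u=w01^j$ with $j\ge0$. Then $s_u$ is $P_{w1}$ or $Q_{w1}$, and $\operatorname{ht}(w1)=\operatorname{ht}(u)+j$. Since $u$ is good, $j\le r-1$. So in all cases
$$s_u \text{ has depth at most } \operatorname{ht}(u)+r-1 .$$
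At a leaf, $V_u$ has depth at most $1\le r-1$. By induction on the height, every operand used at $u$ in (a), (b) or (c) therefore has depth at most $\operatorname{ht}(u)+r-1$. This proves the depth bound.

*Size.* The signals $P_u,Q_u$ take $2(n-1)$ gates. The signals $V_u$ take at most $n$ gates at the leaves and $n-1$ at the branching nodes. The signals $F_u$ take $n-1$ gates in case (c).

In cases (a) and (b), $F_u$ needs a gate only if $u=w01^j$ with $w$ branching, since otherwise $s_u$ is neutral. Here $w$ determines $u$: start at $w0$ and follow 1-children as long as possible. So these cases add at most $n-1$ gates.

The total is at most $6n-5$. The $n-1$ gates for $V_u$ at branching nodes are not used for $F_{\rm root}$, which leaves at most $5n-4$.

*Time.* Generate the tree by depth-first search, keeping track of the number of ones since the last zero, and stop after $n$ leaves. There are fewer than $2^{h+1}$ nodes, and the construction spends constant time on each. ∎

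## 3. All carries: proof of Theorem 1

For $n\le3$, the defining recursion has size and depth at most $4$. Let $n\ge4$, and put
$$h=\lfloor\log n\rfloor+2,\qquad r=\lfloor\log\log n\rfloor+1\ \ge 2 .$$
Then $2n<2^h\le4n$ and $h-r\le\log n<2^r$.

The block $01^r$ can start at $h-r$ places in a word of length $h$. So the fraction of words that contain it is at most $(h-r)2^{-r-1}<1/2$. Hence there are more than $n$ good words, and Lemma 3 applies, say with $e=0$.

We add at most $9n$ gates to that circuit and obtain all carries at depth at most $h+r+3$. This gives the claimed size and depth.

**Step 1. Any one carry $c_{i+1}$ can be computed at depth at most $h+r+1$, using four gates for each 1 in the label of $i$.**

Walk from the leaf of position $i$ to the root. At the current node $u$, with $J=I_u\cap[0,i]$, maintain

- $G=f_J(0)$ at depth at most $\operatorname{ht}(u)+r+1$, and
- $P=P_J$ at depth at most $\operatorname{ht}(u)$.

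At the leaf, $G=g_i$ and $P=p_i$. A move from $u0$ to $u$ leaves $J$ unchanged. A move from $u1$ to $u$ attaches $I_{u0}$ below $J$. By (1) and (2), the new values are
$$G'=G\vee\big((P\wedge Q_{u0})\wedge V_{u0}\big),\qquad P'=P\wedge P_{u0}.$$
This takes four gates. With $k=\operatorname{ht}(u)$, the signals $P,P_{u0},Q_{u0}$ have depth at most $k-1$. Also $V_{u0}$ has depth at most $k+r-1$, and $G$ has depth at most $k+r$. So $G'$ and $P'$ have depth at most $k+r+1$ and $k$, as required. At the root, $G=c_{i+1}$.

**Step 2. Let $b=\lceil h/2\rceil+2$. For some residue class modulo $b$, Step 1 applied to all positions in the class costs at most $4n$ gates.**

Let $A$ be the total number of ones in the $n$ labels. Call a 1 *leading* if there is no 0 anywhere before it. At most $2^{h-j}$ labels have a leading 1 in coordinate $j\in\{1,\dots,h\}$. So there are fewer than $2^h\le4n$ leading ones in total.

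Changing a non-leading 1 of a label to 0 gives a word that is still good and is lexicographically smaller. That word is again a label. So in each coordinate there are at most as many non-leading ones as zeros.

Consequently $A\le4n+(hn-A)$, that is,
$$A\le (h+4)n/2\le bn .$$
The labels in one of the $b$ residue classes of positions therefore contain at most $n$ ones altogether. *Mark* the positions $i$ of this class, and compute their carries $c_{i+1}$ by Step 1.

**Step 3. Each remaining carry costs at most five gates.**

Consider a maximal interval of unmarked positions, starting at $j$. It has at most $b-1$ positions. Its incoming carry $c_j$ is either $c_0=0$ or was computed in Step 2.

For $i$ in this interval, compute $G_i=f_{[j,i]}(0)$ and $R_i=P_{[j,i]}$ from $G_j=g_j$, $R_j=p_j$ and
$$G_i=g_i\vee(p_i\wedge G_{i-1}),\qquad R_i=p_i\wedge R_{i-1}\qquad(i>j).$$
These signals have depth at most $2(b-2)\le h+1$. By (1),
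$$c_{i+1}=G_i\vee(R_i\wedge c_j),$$
which has depth at most $h+r+3$.

The total size is at most $6n+4n+5n=15n$.

For the running time, Lemma 3 takes time $O(2^h)=O(n)$. Its depth-first search can also count the ones in each label, so the residue class is found in time $O(n)$. There are at most $\lceil n/b\rceil$ walks of length $h$, which take time $O(n)$ together, as does Step 3. ∎

## 4. One carry: proof of Theorem 2

By duality, it suffices to treat the path that begins with $\vee$. For $m\le4$, the defining formula has size and depth $m-1$, which meets both bounds.

Let $m\ge5$, $n=\lceil m/2\rceil$ and $L=\log m$. Name the inputs $g_{n-1},p_{n-1},g_{n-2},\dots$ in this order. For even $m$, the path is $f_{[0,n-1]}(1)$. For odd $m$, it is $f_{[0,n-1]}(0)$. The latter does not depend on the missing input $p_0$, so we may set $p_0=g_0$.

Let $N_r(k)$ be the number of good words of length $k$. Given $r\ge2$, let $h$ be least with $N_r(h)\ge n$. Lemma 3 yields a circuit of size at most $5n-4\le2.5m-1.5$ and depth at most $h+r$. It remains to choose $r$ so that
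$$h+r\le L+\log L+0.65\qquad\text{and}\qquad 2^h=O(m).\tag{4}$$

### Counting good words

We have $N_r(k)=2^k$ for $k\le r$. Appending a letter to a good word produces a bad word exactly when the result is $w01^r$ with $w$ good. Hence
$$N_r(k)=2N_r(k-1)-N_r(k-r-1)\qquad(k>r).\tag{5}$$

Suppose that $\lambda$ and $\varepsilon$ satisfy
$$1<\lambda<2,\qquad\lambda^r(2-\lambda)\ge1,\qquad 1/\log\lambda\le1+\varepsilon.\tag{6}$$
Then $N_r(k)\ge\lambda N_r(k-1)$ for all $k\ge1$. This is clear for $k\le r$. For $k>r$, induction gives $N_r(k-r-1)\le\lambda^{-r}N_r(k-1)$, so by (5)
$$N_r(k)\ge(2-\lambda^{-r})N_r(k-1)\ge\lambda N_r(k-1).$$

Thus $N_r(k)\ge2^r\lambda^{k-r}$ for $k\ge r$. If $L\ge r+1$, take $k=r+\lceil(1+\varepsilon)(L-r-1)\rceil$. The integer $N_r(k)$ is then at least $m/2$, hence at least $n$. Therefore
$$h\le L+\varepsilon(L-r-1).\tag{7}$$

### The case $m\ge128$

By (7), the depth bound in (4) holds whenever
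$$E(L):=r+\varepsilon(L-r-1)-\log L\le0.65 .$$
For fixed $r$ and $\varepsilon$ the function $E$ is convex, so on an interval it suffices to check the two endpoints. The following ranges cover all $L\ge7$.

| $r$ | $\lambda$ | $\varepsilon$ | range of $L$ | upper bounds on $E$ at the endpoints |
|---|---|---|---|---|
| $3$ | $1.839$ | $0.138$ | $[7,\ 15.5]$ | $0.607,\ 0.633$ |
| $4$ | $1.927$ | $0.057$ | $[15.5,\ 36]$ | $0.645,\ 0.598$ |
| $5$ | $1.965$ | $0.0262$ | $[36,\ 82]$ | $0.617,\ 0.634$ |
| $\ge6$ | $2-1.06\cdot2^{-r}$ | $2^{-r}/1.28$ | $[1.28\cdot2^r,\ 2.56\cdot2^r]$ | $0.644,\ 0.644$ |

In the first three rows, (6) and the endpoint bounds follow by substitution.

In the last row, Bernoulli's inequality gives
$$\lambda^r(2-\lambda)=1.06\,(1-0.53\cdot2^{-r})^r\ge1.06\left(1-0.53\cdot\tfrac6{64}\right)>1 .$$
Also $\lambda>1.9834$, so $\lambda\ln\lambda>1.358>1.06\cdot1.28$ and
$$\frac1{\log\lambda}-1=\frac{\ln(2/\lambda)}{\ln\lambda}\le\frac{2-\lambda}{\lambda\ln\lambda}\le\varepsilon .$$
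This proves (6). At the two endpoints $\varepsilon L$ equals $1$ and $2$, so at both of them $E\le1-\log1.28<0.644$.

In every row, $L\ge r+1$ and $\varepsilon(L-r-1)\le2$. So (7) applies, and it also gives $2^h\le4m$. This proves (4).

### The case $5\le m<128$

Take $r=2$. Recurrence (5) gives the following values.

| $h$ | 2 | 3 | 4 | 5 | 6 | 7 | 8 |
|---|---|---|---|---|---|---|---|
| $N_2(h)$ | 4 | 7 | 12 | 20 | 33 | 54 | 88 |
| least $m$ that uses this $h$ | 5 | 9 | 15 | 25 | 41 | 67 | 109 |
| lower bound on $L+\log L$ | 3.5 | 4.8 | 5.8 | 6.8 | 7.7 | 8.6 | 9.5 |

In every column, $h+2\le L+\log L+0.5$. So (4) holds here too, and Theorem 2 follows. ∎
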